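\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title[Concentrated polymers and fluids with memory]{Global weak solutions for concentrated polymers and other fluids with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and sequential stability of global weak solutions for the flow of concentrated polymers without diffusion of the chains. The data are large, the power-law index is any $p>2d/(d+2)$, and the fragmentation rate may depend on the shear rate. The proof gives a general theorem. An incompressible fluid with a strongly monotone viscous stress and a locally Lipschitz dependence on the deformation history has global weak solutions, provided that its elastic stress is passive and of at most the order of the viscous one. This covers thixotropic yield stress fluids, integral models of Doi--Edwards type, and the Giesekus, Phan-Thien--Tanner and FENE-P models with non-Newtonian solvents. An example shows that stability fails for H\"older continuous viscosities.
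\end{abstract}

\maketitle

\section{Introduction}

Consider, in $Q=(0,T)\times\Omega$, an incompressible fluid
\begin{equation}\label{NS}
\partial_tv+\dv(v\otimes v)+\nabla q-\dv\T=f,\qquad \dv v=0,
\end{equation}
whose stress depends on $Dv=\sym\nabla v$ and on the distribution $\psi(t,x,r)$ of polymer chains of length $r>r_0\ge0$:
\begin{gather}
\T=S(\tilde\psi,Dv),\qquad \tilde\psi=\int_{r_0}^\infty\alpha(r)\psi\,dr,\label{T}\\
\partial_t\psi+v\cdot\nabla_x\psi+\tau(r)\phi\,\partial_r\psi=\mathcal B(v,Dv)\psi,\label{psi}\\
\partial_t\phi+v\cdot\nabla\phi-A_0\Delta\phi=g-\ell\phi.\label{phi}
\end{gather}
Here $\phi(t,x)$ is the concentration of monomers, $A_0>0$, and
\begin{gather*}
(\mathcal B(v,\xi)\psi)(r)=-\beta(r,v,\xi)\psi(r)+2\int_r^\infty\beta(\tilde r,v,\xi)\psi(\tilde r)\frac{d\tilde r}{\tilde r},\\
\ell=\int_{r_0}^\infty(r\tau)'\psi\,dr,\qquad g=r_0^2\int_{r_0}^\infty\beta(r,v,Dv)\psi\,\frac{dr}r .
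\end{gather*}
This is the model of \cite{BGSS} with the spatial diffusion of the chains removed. The case $r_0=0$, $\beta=\beta(r,v)$ led De Lellis, Gwiazda and \'Swierczewska-Gwiazda \cite{DGS} to their theory of transport equations with integral terms. They announced a sequential stability theorem for it, of which we know no published proof. We solve the existence and stability problems for that case, and also when $\beta$ depends on $Dv$.

Throughout, $d\in\{2,3\}$, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $T<\infty$ is arbitrary, and
\[
p>\frac{2d}{d+2},\qquad v_0\in H,\qquad f\in L^{p'}(0,T;W^{1,p}(\Omega)^*),
\]
where $H$ is the closure in $L^2$ of the solenoidal test fields. We impose the Neumann condition on $\phi$. On $v$ we impose either Navier's slip condition with friction $\alpha_0\ge0$, and then $V=H\cap W^{1,p}$, or the no-slip condition, and then $V=H\cap W_0^{1,p}$.

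We say that $(v,\T)$ \emph{solves} \eqref{NS} if $v\in C_w([0,T];H)\cap L^p(0,T;V)$, $\alpha_0v\in L^2((0,T)\times\partial\Omega)$, $\T\in L^{p'}(Q)$, $v(0)=v_0$,
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega v\cdot u+\int_\Omega(\T-v\otimes v):\nabla u+\alpha_0\int_{\partial\Omega}v\cdot u=\langle f,u\rangle
\end{equation}
for all Lipschitz $u\in V$, and for every $t$
\begin{equation}\label{energy}
\tfrac12\|v(t)\|_2^2+\int_0^t\Big(\int_\Omega\T:\nabla v+\alpha_0\int_{\partial\Omega}|v|^2\Big)\le\tfrac12\|v_0\|_2^2+\int_0^t\langle f,v\rangle .
\end{equation}

\begin{assumption}
The map $S:\mathcal Z\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is continuous, where $\mathcal Z\subset\R^n$ is closed \textup{(}$\mathcal Z=[0,\infty)$ in \eqref{T}\textup{)}. We shall use the following conditions, with constants $K\ge1$ and $\theta\ge0$.
\begin{enumerate}
\item[(S1)] $|S(c,\xi)|\le K(1+|\xi|)^{p-1}$, $S(c,\xi):\xi\ge K^{-1}|\xi|^p-K$, and $S(c,\cdot)$ is strictly monotone.
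\item[(S2)] $(S(c,\xi)-S(c,\eta)):(\xi-\eta)\ge K^{-1}(1+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$, and $|S(c,\xi)-S(c',\xi)|\le L_R|c-c'|(1+|\xi|)^{p-1}$ for $|c|,|c'|\le R$.
\item[(P)] $\beta$ is continuous, $0\le\beta\le K$ and $0\le\alpha\le K(1+r)^\theta$. The function $\tau$ is Lipschitz, $\tau(r_0)=0$ and $K^{-1}r_0\le(r\tau)'\le K(1+r)^\theta$.
\end{enumerate}
\end{assumption}

Let $Y=L^1((r_0,\infty);(1+r)^\theta dr)$. In a \emph{solution} of \eqref{NS}--\eqref{phi}, the function $\phi\in L^\infty(Q)\cap L^2(0,T;H^1)$ is a nonnegative weak solution of \eqref{phi}, and $\psi$ solves \eqref{psi} along almost every trajectory of $v$, see \eqref{lagr}. If $\psi_0\in L^2(\Omega;Y)$, then \eqref{psi} also holds in distributions (Remark \ref{r:dist}).

\begin{theorem}[Existence and stability]\label{t:pol}
Assume \textup{(S1)}, \textup{(P)} and one of the following:
\begin{enumerate}
\item[(i)] $\beta(r,v,\xi)$ does not depend on $\xi$;
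\item[(ii)] \textup{(S2)} holds and $|\beta(r,v,\xi)-\beta(r,v,\eta)|\le K|\xi-\eta|$.
\end{enumerate}
Then \eqref{NS}--\eqref{phi} has a solution for all nonnegative $\psi_0\in L^1(\Omega;Y)$ and $\phi_0\in L^\infty(\Omega)$.

Moreover, let $(v_k,\psi_k,\phi_k)$ be solutions whose data $(v_0^k,f_k,\psi_0^k)$ converge strongly in the above spaces, and whose data $\phi_0^k$ converge boundedly a.e. Then a subsequence converges to a solution with the limit data, strongly in $L^s(0,T;W^{1,s})\times L^1(Q;Y)\times L^2(Q)$ for every $s<p$.
\end{theorem}

\begin{remark}
Condition \textup{(S1)} is the hypothesis of \cite{BGSS,DGS}. Condition \textup{(S2)} holds for Carreau's law $\nu(c)(1+\lambda(c)|\xi|^2)^{(p-2)/2}\xi$, and for $\nu(c)|\xi|^{p-2}\xi$ with $p\le2$, if $\nu,\lambda$ are locally Lipschitz and lie between positive constants. Without \textup{(S2)} the stability in case \textup{(ii)} is false, see Section \ref{s:ex}. We do not know whether existence then persists.
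\end{remark}

\subsection{Fluids with memory}
Along a trajectory, $\tilde\psi$ is a functional of the history of the velocity gradient. Our proof uses little else, and so it applies to a large class of simple fluids in the sense of Noll \cite{Noll}. Let $\mathbb M$ be the space of trace-free matrices.

\begin{definition}
A \emph{memory functional} is a map $\mathcal F:\Omega\times L^p(0,T;\mathbb M)\to C([0,T];\R^N)$, measurable in the first variable, with the following property. For every $R\in\mathbb N$ there is a finite measurable function $\Lambda_R$ on $\Omega$ such that
\begin{equation}\label{lip}
|\mathcal F(a,G)(t)-\mathcal F(a,G')(t)|\le\Lambda_R(a)\int_0^t|G-G'|\,ds\quad\text{if }\|G\|_p,\|G'\|_p\le R.
\end{equation}
\end{definition}

In particular $\mathcal F(a,G)(t)$ depends only on $G|_{(0,t)}$. No integrability of $\Lambda_R$ is required.

Let $X(t,a)$ be the flow of $v$, and write $h\circ X$ for $(t,a)\mapsto h(t,X(t,a))$. We consider the constitutive law
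\begin{equation}\label{law}
\begin{gathered}
\T=S(c,Dv)+y(c)\,\Xi+\Sigma,\qquad |\Xi|\le1,\quad \Xi:Dv=|Dv|,\\
c\circ X=\C(a,\nabla v\circ X),\qquad \Sigma\circ X=\E(a,\nabla v\circ X).
\end{gathered}
\end{equation}
Here $\C$ and $\E$ are memory functionals with values in $\mathcal Z$ and $\R^{d\times d}_{\rm sym}$, the tensor $\Xi$ is symmetric, and the yield stress $y:\mathcal Z\to[0,K]$ is locally Lipschitz. The elastic stress $\Sigma$ may be unbounded. We ask that, for some $0\le\kappa\in L^1(\Omega)$ and all $G$ and $t$,
\begin{align}
\int_0^t\E(a,G):G\,ds&\ge-\kappa(a),\tag{E1}\\
\int_0^T|\E(a,G)|^{p'}ds&\le K\Big(\kappa(a)+\int_0^T|G|^p\,ds\Big).\tag{E2}
\end{align}
Condition (E1) is passivity: only a finite amount of work can be extracted from a particle. Condition (E2) places $\Sigma$ in the same space as the viscous stress.

\begin{theorem}[Fluids with memory]\label{t:mem}
Assume \textup{(S1)}, \textup{(S2)}, \textup{(E1)} and \textup{(E2)}. Then \eqref{NS}, \eqref{law} has a solution for all $v_0$ and $f$. Every sequence of solutions with strongly convergent data $(v_0^k,f_k)$ has a subsequence whose velocities converge in $L^s(0,T;W^{1,s})$, $s<p$, to that of a solution.
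\end{theorem}

\subsection{Earlier work and the Lagrangian approach}
For $S=S(Dv)$, existence in the range $p>2d/(d+2)$ is due to Diening, R\r u\v zi\v cka and Wolf \cite{DRW}. In \cite{BGSS} their method is applied to \eqref{NS}--\eqref{phi} with diffusion in \eqref{psi}, which makes $\tilde\psi$ compact. Without diffusion the argument becomes circular. Compactness of $Dv$ requires that of $\tilde\psi$, and if $\beta$ depends on $Dv$ the converse is also true.

The idea of breaking such a circle by a Gronwall inequality for a defect measure is due to Lions and Masmoudi \cite{LM}, who treated the corotational Oldroyd model. Masmoudi extended it to the FENE-P, Giesekus and Phan-Thien--Tanner models \cite{M1} and to FENE dumbbells \cite{M2}. Bul\'{\i}\v cek, Los and M\'alek \cite{BLM} gave a full treatment of the three-dimensional Giesekus model using biting limits. In these works the solvent is Newtonian, and the defect satisfies an Eulerian equation adapted to the model. For integral models, Chupin \cite{Ch} obtained global strong solutions in two dimensions.

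Like \cite{DGS}, we pass to Lagrangian coordinates. There no equation for the microstructure is needed, and we compare two histories of one particle. If they are close, \eqref{lip} applies. If they are far apart, (E1) and (E2) show that the viscous dissipation dominates the elastic work. This yields an inequality (Lemma \ref{l:path}) which is linear in the viscous dissipation of the difference of the histories, and hence survives weak limits. The momentum equation enters only through the Lipschitz truncation of \cite{BDS}.

\subsection{Further motivations}
We list three families of models to which Theorem \ref{t:mem} applies. We are not aware of earlier large-data existence results in three dimensions for the first two, or for the third with a general nonlinear solvent.

\smallskip
\emph{Thixotropic fluids} \cite{MW}. In Hou\v ska's model a structure parameter $c\in[0,1]$ obeys
\[
\dot c=k_1(1-c)-k_2|\sym G|\,c .
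\]
The viscous stress is $S=(\nu_0+\nu_1c)|\xi|^{p-2}\xi$ with $\nu_0>0$ and $p\le2$, the yield stress is $y=y_0+y_1c$, and $\E=0$. All constants are nonnegative, and \eqref{lip} holds with $\Lambda_R=k_2$.

\smallskip
\emph{Integral models.} Let $\dot F=GF$ for $t>0$ and $F=I$ for $t\le0$, and set
\[
\C(G)(t)=\int_0^\infty\mu(s)\,\mathcal Q\big(F(t)F(t-s)^{-1}\big)\,ds,\qquad S(c,\xi)=S_0(\xi)+c .
\]
Here $\mu\in L^1$, the function $\mathcal Q:SL(d)\to\R^{d\times d}_{\rm sym}$ is bounded and locally Lipschitz, $\mathcal Z$ is a ball, and $\E=0$. Gronwall's lemma gives \eqref{lip}. The choice $\mathcal Q(F)=\int_{|n|=1}|Fn|^{-2}Fn\otimes Fn$ is the Doi--Edwards model with independent alignment.

\smallskip
\emph{Differential models.} Let $\dot B=GB+BG^{T}-\Pi(B)$ with $B(0)=B_0(a)$ positive semidefinite. With $b,k>0$ and $z=(1-\tr B/b)^{-1}$, consider
\[
\begin{array}{lllll}
 &\Pi(B)&\Sigma&\Phi(B)&\\
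\text{Giesekus}&B^2-B&B&\frac12\tr B&p\ge2\\
\text{FENE-P}&zB-I&zB&\frac b2\log z&p\ge2\\
\text{Phan-Thien--Tanner}&e^{k(\tr B-d)}(B-I)&B&\frac12\tr B&\text{all }p.
\end{array}
\]
In each case $B$ stays semidefinite, and taking the trace gives
\[
\tfrac d{dt}\Phi(B)+c_0|\Sigma|^{p'}\le\Sigma:G+C,\qquad c_0>0 .
\]
This is (E1) with $\kappa=\Phi(B_0)+CT$. Young's inequality gives (E2) and confines $B$ to a compact sublevel set of $\Phi$, whence \eqref{lip}. So $\Phi(B_0)\in L^1(\Omega)$ is the only condition on $B_0$. The Oldroyd-B model violates (E2) and is not covered.

\section{Lagrangian flows and histories}

\begin{lemma}\label{l:flow}
Every $w\in L^p(0,T;V)$ has a regular Lagrangian flow $X$, and each $X(t,\cdot)$ is, up to null sets, a measure preserving bijection of $\Omega$. Let $w_k$ be bounded in $L^p(0,T;V)$ and converge to $w$ in $L^1(Q)$, and let $X_k$ be its flow.
\begin{enumerate}
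\item[(a)] If $h_k\to h$ in measure on $Q$, with values in a separable Banach space, then $h_k\circ X_k\to h\circ X$ and $h_k\circ X_k^{-1}\to h\circ X^{-1}$ in measure.
\item[(b)] If $h_k\weak h$ in $L^1(Q)$, then $h_k\circ X_k\weak h\circ X$ in $L^1(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $u\in V$ to a $W^{1,p}$ field supported in a ball containing $\overline\Omega$. Since $u\cdot n=0$, its divergence can be removed by Bogovskii's operator on each component of the complement of $\overline\Omega$ in the ball. This gives a bounded linear solenoidal extension $u\mapsto u^e$. By compactness,
\[
\|u^e\|_{L^1(\R^d)}\le\eps\|u\|_{W^{1,p}}+C_\eps\|u\|_{L^1(\Omega)},
\]
so $w_k^e\to w^e$ in $L^1$. By \cite{DL}, these fields have unique invertible measure preserving flows, and the flows and their inverses converge in measure for every $t$. The function $1_\Omega$ is a stationary solution of the transport equation, so by uniqueness $\Omega$ is invariant.

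Claim (a) is clear for a fixed continuous $h$. It follows in general from Lusin's theorem and the preservation of measure. For (b), let $\zeta\in L^\infty(Q)$ and write $\int(h_k\circ X_k)\zeta=\int h_k\,(\zeta\circ X_k^{-1})$. The functions $h_k$ are equi-integrable, and $\zeta\circ X_k^{-1}\to\zeta\circ X^{-1}$ boundedly in measure.
\end{proof}

Composition with a flow preserves equi-integrability. Hence (a) also holds for strong $L^s$ convergence, $s<\infty$.

We turn to \eqref{psi} on a single trajectory. The flow of $\dot r=\tau(r)$ consists of bi-Lipschitz maps of $(r_0,\infty)$. Composition with it defines a strongly continuous positive group $P(s)=e^{-s\tau\partial_r}$ on $Y$. Given measurable functions $\phi,v,\xi$ of time, with $0\le\phi\le\phi_*$, set $I(t)=\int_0^t\phi$ and consider
\begin{equation}\label{mild}
\Psi(t)=P(I(t))\psi_0+\int_0^tP(I(t)-I(s))\,\mathcal B(v(s),\xi(s))\Psi(s)\,ds .
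\end{equation}

\begin{lemma}\label{l:kin}
Assume \textup{(P)} and $0\le\psi_0\in Y$. Then \eqref{mild} has a unique solution $\Psi=\Psi[\psi_0,\phi,v,\xi]\in C([0,T];Y)$. It is nonnegative and $\|\Psi(t)\|_Y\le C\|\psi_0\|_Y$.
\begin{enumerate}
\item[(a)] If $\psi_0^k\to\psi_0$ in $Y$ and $(\phi_k,v_k,\xi_k)\to(\phi,v,\xi)$ a.e., then $\Psi_k(t)\to\Psi(t)$ in $Y$ for every $t$.
\item[(b)] If $\beta$ is $K$-Lipschitz in $\xi$, then
\[
\|\Psi[\psi_0,\phi,v,\xi](t)-\Psi[\psi_0,\phi,v,\xi'](t)\|_Y\le C\|\psi_0\|_Y\int_0^t|\xi-\xi'| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\|\mathcal B(v,\xi)\psi\|_Y\le3\|\beta(\cdot,v,\xi)\psi\|_Y$. Picard iteration therefore gives the solution and its bound. It is nonnegative because $e^{Kt}\Psi$ solves \eqref{mild} with the positive operator $\mathcal B+K$.

By Gronwall's lemma, the difference of two solutions is controlled by the error made when the first is inserted into the equation of the second. In (a) this error tends to zero, boundedly in $t$, by the strong continuity of $P$ and dominated convergence. In (b) we use $\|\mathcal B(v,\xi)-\mathcal B(v,\xi')\|\le3K|\xi-\xi'|$.
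\end{proof}

We say that $\psi$ solves \eqref{psi} along the trajectories of $v$ if
\begin{equation}\label{lagr}
\psi\circ X=\Psi[\psi_0(a),\phi\circ X,v\circ X,Dv\circ X]\quad\text{for a.e. }a\in\Omega .
\end{equation}

\begin{remark}\label{r:dist}
For $h\in C_c^1(r_0,\infty)$, equation \eqref{mild} implies
\[
\frac d{dt}\int\Psi h\,dr=\int\big(\phi\Psi(\tau h)'+h\,\mathcal B\Psi\big)\,dr .
\]
Multiply by $\zeta(t,X(t,a))$ with $\zeta$ smooth, integrate, and change variables. This gives \eqref{psi} in distributions whenever $v\psi\in L^1(Q;Y)$, in particular if $\psi_0\in L^2(\Omega;Y)$.
\end{remark}

From now on a function $G\in L^p(Q;\mathbb M)$ is also regarded as the family of histories $G(\cdot,a)$.

\begin{lemma}\label{l:mem}
Let $G_k,G_k'$ be bounded in $L^p(Q;\mathbb M)$.
\begin{enumerate}
\item[(a)] If $G_k-G_k'\to0$ in $L^1(Q)$ and $\mathcal F_k$ are memory functionals with common $\Lambda_R$, then $\sup_t|\mathcal F_k(a,G_k)-\mathcal F_k(a,G_k')|\to0$ in measure on $\Omega$.
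\item[(b)] If $|G_k|^p$ is equi-integrable and \textup{(E2)} holds, then $|\E(a,G_k)|^{p'}$ is equi-integrable on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a set of labels $a$ of measure $CR^{-p}$, both histories have norm at most $R$. So (a) follows from \eqref{lip}.

In the same way, comparison with $G=0$ shows that the measure of $\Omega_{k,N}=\{a:\sup_t|\E(a,G_k)|>N\}$ tends to zero as $N\to\infty$, uniformly in $k$. For $A\subset Q$, (E2) gives
\[
\int_A|\E(a,G_k)|^{p'}\le N^{p'}|A|+K\int_{\Omega_{k,N}}\Big(\kappa+\int_0^T|G_k|^p\Big)da ,
\]
which proves (b).
\end{proof}

For $m\ge1$ and $z\ge0$ define
\[
\varphi_m(z)=(m+z)^{p-2}z^2=m^p\varphi_1(z/m).
\]
This function of $z$ is increasing, convex and doubling. It is comparable to $m^{p-2}z^2$ for $z\le m$ and to $z^p$ for $z\ge m$. By Young's inequality, applied in these two ranges,
\begin{equation}\label{young}
\vartheta\,m^{p-1}z\le\eps\varphi_m(z)+C_\eps m^p\vartheta^2\quad(0\le\vartheta\le1).
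\end{equation}
Also $z^p\le C(\varphi_m(z)+m^p)$. The next lemma compares two histories of one particle.

\begin{lemma}\label{l:path}
Let $\C,\E$ be memory functionals, and assume \textup{(E1)} and \textup{(E2)}. Fix $a$, a history $G$, a function $1\le m\in L^p(0,T)$ and $\eps>0$. For any other history $G'$ put $E(t)=\int_0^t\varphi_m(|G'-G|)$. Then
\begin{gather}
\min\{1,|\C(a,G')(t)-\C(a,G)(t)|\}^2\le CE(t),\label{path1}\\
\int_0^t(\E(a,G')-\E(a,G)):(G'-G)\ge-\eps E(t)-C\int_0^tm^pE .\label{path2}
\end{gather}
The constant $C$ does not depend on $G'$ or $t$. Apart from $p,K,T$, it depends measurably on $\eps$, $\|G\|_p$, $\|m\|_p$, $\kappa(a)$ and the numbers $\Lambda_R(a)$.
\end{lemma}

\begin{proof}
Let $z=|G'-G|$ and $D(t)=\min\{1,\int_0^tz\}$. By \eqref{young}, for every $\eps'>0$,
\[
(D^2)'\le2zD\le\eps'\varphi_m(z)+C_{\eps'}m^pD^2 .
\]
Gronwall's lemma gives $D^2\le CE$. Inserting this into the same inequality, we get
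\begin{equation}\label{D}
D(t)^2\le\eps'E(t)+C\int_0^tm^pE .
\end{equation}
Call $\delta(t)^2$ and $w(t)$ the left-hand sides of \eqref{path1} and \eqref{path2}. In view of these two bounds, it suffices to prove
\begin{equation}\label{claim}
\delta(t)^2+w(t)^-\le\tfrac\eps2E(t)+CD(t)^2 .
\end{equation}

Fix $t$. We may set $G'=G$ on $(t,T)$. Let $N=\|z\|_{L^p(0,t)}$. By (E1), H\"older's inequality and (E2),
\[
-w(t)\le\kappa(a)+\|\E(a,G')\|_{p'}\|G\|_p+\|\E(a,G)\|_{p'}N\le C(1+N^{p-1}+N).
\]
On the other hand $N^p\le CE(t)+C\|m\|_p^p$. Hence there is $N_0$ such that $1+w(t)^-\le\frac\eps2E(t)$ whenever $N\ge N_0$, and then \eqref{claim} holds.

If $N<N_0$, both histories have norm at most $\|G\|_p+N_0$, and $\int_0^tz\le CD(t)$. Then \eqref{lip} gives $\delta(t)\le CD(t)$ and $|w(t)|\le CD(t)^2$.
\end{proof}

\section{Proof of Theorems \ref{t:pol} and \ref{t:mem}}

\subsection{Compactness of the velocity gradient}
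We call $(v_k,\T_k)$ an \emph{admissible sequence} with limit $v$ if:
\begin{itemize}
\item $v_k$ is bounded in $L^\infty(0,T;H)\cap L^p(0,T;V)$ and $v_k\to v$ in $L^2(Q)$;
\item $\T_k$ is bounded in $L^{p'}(Q)$;
\item on every cylinder $Q_0\Subset Q$ we have $\partial_tv_k=\dv(\T_k+F_k)$ against solenoidal test functions, where $F_k$ converges strongly in $L^\sigma(Q_0)$ for some $\sigma>1$.
\end{itemize}

We use the following consequence of the solenoidal Lipschitz truncation \cite[Theorem 2.16 and Corollary 2.17, arXiv numbering]{BDS}. Let $Q_0\subset\R\times\R^3$ be the product of an interval and a ball, and let $1<\sigma<\min\{p,p'\}$. Let $u_k$ be solenoidal, bounded in $L^\infty L^\sigma$, and convergent to zero weakly in $L^pW^{1,p}$ and strongly in $L^\sigma$. Suppose that $\partial_tu_k=\dv(M_k+F_k)$ against solenoidal test functions, with $M_k\weak0$ in $L^{p'}$ and $F_k\to0$ in $L^\sigma$. Let $\zeta$ be smooth with $1_{Q_0/8}\le\zeta\le1_{Q_0/6}$. Then there are sets $O_{k,j}$ such that, for each $M\in L^{p'}$ and all large $j$,
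\begin{equation}\label{BDS}
\begin{gathered}
\limsup_k|O_{k,j}|\le C2^{-j},\\
\limsup_k\Big|\int_{Q_0\setminus O_{k,j}}\zeta\,(M_k+M):\nabla u_k\Big|\le C2^{-j/p}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:divcurl}
Let $(v_k,\T_k)$ be admissible and let $\T^*\in L^{p'}(Q)$. If $h_k\weak h$ in $L^1(Q)$ and $h_k\le(\T_k-\T^*):\nabla(v_k-v)$, then $h\le0$ a.e.
\end{lemma}

\begin{proof}
If $d=2$, we regard all fields as three-dimensional ones which are independent of $x_3$. Along a subsequence, $\T_k\weak\T$. Apply \eqref{BDS} with $u_k=v_k-v$, $M_k=\T_k-\T$ and $M=\T-\T^*$. Since $h_k$ is equi-integrable, letting $k\to\infty$ and then $j\to\infty$ gives $\int\zeta h\le0$. Now shrink $Q_0$, and $\zeta$ with it, to a Lebesgue point of $h$.
\end{proof}

Let $\eta_\eps$ be a standard even mollifier in $x$. Put
\[
J_\eps h=1_{\{{\rm dist}(\cdot,\partial\Omega)>\eps\}}\,\eta_\eps*h\quad(\eps>0),\qquad J_0h=h .
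\]
The operator $J_\eps$ and its adjoint $J_\eps^*$ are contractions of $L^s$, $1\le s<\infty$, and tend strongly to the identity. By Jensen's inequality they preserve equi-integrability of $s$-th powers.

\begin{proposition}\label{p:comp}
Assume \textup{(S1)}, \textup{(S2)}, \textup{(E1)} and \textup{(E2)}. Let $0\le\eps_k\to0$ and $J_k=J_{\eps_k}$. Let $(v_k,\T_k)$ be admissible, with flows $X_k$, and suppose that
\begin{gather*}
\T_k=S(c_k,Dv_k)+y(c_k)\Xi_k+J_k^*\Sigma_k,\quad|\Xi_k|\le1,\quad\Xi_k:Dv_k\ge|Dv_k|-\eps_k,\\
c_k\circ X_k=\C_k(a,G_k),\quad\Sigma_k\circ X_k=\E(a,G_k),\quad G_k=(J_k\nabla v_k)\circ X_k .
\end{gather*}
Here $\Xi_k$ is symmetric, and $\C_k,\C$ are memory functionals with common $\Lambda_R$. Suppose also that $\C_k(a,G)\to\C(a,G)$ in measure on $Q$ for $G=\nabla v\circ X$. Then $\nabla v_k\to\nabla v$ in $L^s(Q)$ for every $s<p$.
\end{proposition}

\begin{proof}
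We pass to subsequences freely, and a bar denotes a weak limit in $L^1(Q)$. Define $c$ and $\Sigma$ by $c\circ X=\C(a,G)$ and $\Sigma\circ X=\E(a,G)$.

\smallskip
\emph{Step 1. Removal of concentrations.}
By \cite[Lemma 2.3]{FMP} there are $\lambda_k\to\infty$ such that $U_k=\nabla v_k\,1_{\{|\nabla v_k|\le\lambda_k\}}$ has equi-integrable $p$-th power. Clearly $U_k-\nabla v_k\to0$ in $L^s$ for $s<p$. We feed this truncated gradient into the memory:
\[
\hat G_k=(J_kU_k)\circ X_k,\qquad\hat\Sigma_k\circ X_k=\E(a,\hat G_k).
\]
By Lemma \ref{l:mem}, $|\hat\Sigma_k|^{p'}$ is equi-integrable. Moreover $\hat\Sigma_k-\Sigma_k\to0$ in measure, hence in $L^\sigma$ for $\sigma<p'$. So the sequence remains admissible if $\T_k$ is replaced by
\[
\hat\T_k=S(c_k,Dv_k)+y(c_k)\Xi_k+J_k^*\hat\Sigma_k .
\]
Let $m=\lceil1+|Dv|\rceil$ and $\delta_k=\min\{1,|c_k-c|\}$. The following sequences are equi-integrable, so we may define
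\begin{gather*}
e_1=\overline{\varphi_m(|\sym U_k-Dv|)},\qquad e_2=\overline{\varphi_m(|U_k-\nabla v|)},\\
e_3=\overline{\varphi_m(|J_kU_k-\nabla v|)},\qquad\Delta=\overline{\delta_k^2},\qquad
W=\overline{(\hat\Sigma_k-\Sigma):(J_kU_k-\nabla v)} .
\end{gather*}

\smallskip
\emph{Step 2. The momentum equation.}
Let $\Xi^*=Dv/|Dv|$, with $\Xi^*=0$ where $Dv=0$, and let $\T^*=S(c,Dv)+y(c)\Xi^*+\Sigma$. The assumptions on $\Xi_k$ give $(\Xi_k-\Xi^*):(Dv_k-Dv)\ge-\eps_k$. By (S1) and (S2) there is a nondecreasing finite function $L$ such that
\begin{gather*}
|S(c_k,Dv)-S(c,Dv)|+|y(c_k)-y(c)|\le C\vartheta_km^{p-1},\\
\vartheta_k=\min\{1,L(|c|)\delta_k\}.
\end{gather*}
Use the monotonicity in (S2) for $S(c_k,\cdot)$, and then \eqref{young}. With a constant $c_0>0$ we obtain
\begin{align*}
(\hat\T_k-\T^*):\nabla(v_k-v)\ge{}&c_0\,\varphi_m(|\sym U_k-Dv|)1_{\{|\nabla v_k|\le\lambda_k\}}-Cm^p\vartheta_k^2\\
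&-K\eps_k+(J_k^*\hat\Sigma_k-\Sigma):\nabla(v_k-v).
\end{align*}
The right-hand side is equi-integrable, and its first term tends weakly to $c_0e_1$.

We claim that its last term tends weakly to $W$. Since $|J_k^*\hat\Sigma_k-\Sigma|^{p'}$ is equi-integrable, we may replace $\nabla v_k$ by $U_k$, with an error that vanishes in $L^1$. We may also replace $\Sigma$ by $J_k^*\Sigma$. After testing with $\zeta\in C_c^\infty(Q)$, we move $J_k^*$ to the other factor. The claim follows because $\|J_k(\zeta h)-\zeta J_kh\|_p\le C\eps_k\|h\|_p$ and $J_k\nabla v\to\nabla v$ in $L^p$.

Lemma \ref{l:divcurl} now gives
\begin{equation}\label{pointwise}
c_0e_1\le Cm^pL(|c|)^2\Delta-W\quad\text{a.e. in }Q .
\end{equation}

\smallskip
\emph{Step 3. A pointwise Korn inequality.}
We show that
\begin{equation}\label{korn}
e_3\le Ce_2,\qquad e_2\le Ce_1\quad\text{a.e.},
\end{equation}
with $C=C(d,p)$. As $m$ takes countably many values, it suffices to do this when $m$ is replaced by an arbitrary constant $j\in\mathbb N$.

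By convexity and the doubling property,
\[
\varphi_j(|J_kU_k-\nabla v|)\le CJ_k\varphi_j(|U_k-\nabla v|)+C\varphi_j(|J_k\nabla v-\nabla v|).
\]
The last term tends to zero in $L^1$, and $J_k$ does not change weak limits. This proves the first inequality.

For compactly supported $u$ we have $\nabla u=\mathcal R(Du)$, where $\mathcal R$ is a combination of double Riesz transforms. Its boundedness on $L^2$ and $L^p$ yields
\[
\int\varphi_j(|\mathcal Rh|)\le C\int\varphi_j(|h|).
\]
Indeed, by scaling we may take $j=1$. If $p\ge2$, then $\varphi_1\simeq z^2+z^p$. If $p<2$, then $\varphi_1\simeq\min\{z^2,z^p\}$, and we split $h$ at height one.

Let $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, and take $u=\zeta(v_k-v)$. For $1<s<\min\{p,2\}$ we find
\[
\zeta(U_k-\nabla v)-\mathcal R\big(\zeta(\sym U_k-Dv)\big)\to0\quad\text{in }L^s .
\]
Since $\varphi_j(|U_k-\nabla v|)$ is equi-integrable, it follows that $\int_{\{\zeta=1\}}e_2\le C\int_{{\rm supp}\,\zeta}e_1$. Lebesgue's differentiation theorem completes the proof of \eqref{korn}.

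\smallskip
\emph{Step 4. Gronwall's lemma on each trajectory.}
Put $\mu=m\circ X$. Lemma \ref{l:flow}(b) shows that, weakly in $L^1(Q)$,
\begin{gather*}
\varphi_\mu(|\hat G_k-G|)\weak e_3\circ X,\\
(\E(a,\hat G_k)-\E(a,G)):(\hat G_k-G)\weak W\circ X,\\
\min\{1,|\C_k(a,\hat G_k)-\C_k(a,G)|\}^2\weak\Delta\circ X .
\end{gather*}
Indeed, each left-hand side is equi-integrable, and it differs from the corresponding sequence of Step 1, composed with $X_k$, by a term that tends to zero in measure. This follows from Lemma \ref{l:flow}(a) applied to the fixed functions $m,\nabla v,\Sigma,c$. In the last line we also use Lemma \ref{l:mem}(a) and the assumption on $\C_k(a,G)$.

By \eqref{pointwise} and \eqref{korn} there is a constant $c_1>0$ such that
\begin{equation}\label{pw2}
c_1e_3\le Cm^pL(|c|)^2\Delta-W .
\end{equation}
Apply Lemma \ref{l:path} with $\eps=c_1/2$, the weight $\mu(\cdot,a)$ and $G'=\hat G_k(\cdot,a)$. Its constant $C(a)$ is finite a.e. and independent of $k$. The right-hand sides of \eqref{path1} and \eqref{path2} are linear in $\varphi_\mu(|\hat G_k-G|)$. We can therefore pass to the weak limit on each set $\{a:C(a)+\|\mu(\cdot,a)\|_p\le N\}$. With $E(t,a)=\int_0^te_3\circ X$, we obtain a.e.
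\[
\Delta\circ X\le C(a)E,\qquad-\int_0^tW\circ X\le\frac{c_1}2E+C(a)\int_0^t\mu^pE .
\]
Now integrate \eqref{pw2} along a trajectory. The function $c\circ X$ is bounded in $t$ for a.e. $a$, so
\[
\frac{c_1}2E(t,a)\le C'(a)\int_0^t\mu(s,a)^pE(s,a)\,ds .
\]
For a.e. $a$ we have $\mu(\cdot,a)\in L^p(0,T)$. Hence $E=0$.

Thus $e_3=\Delta=0$. By equi-integrability $J_kU_k\to\nabla v$ in $L^p$, and so $W=0$. Then \eqref{pointwise} and \eqref{korn} give $e_2=0$. Therefore $U_k$, and with it $\nabla v_k$, converges to $\nabla v$ in measure. Boundedness in $L^p$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:mem}}

\emph{Step 1. Approximate solutions.}
Fix $\eps>0$ and $R_1,R_2>0$. Let $\mathcal D$ be the set of all $w$ with
\[
\|w\|_{L^\infty(0,T;H)}+\|w\|_{L^p(0,T;V)}\le R_2 .
\]
It is closed and convex in $L^2(Q)$. Given $w\in\mathcal D$ with flow $X$, define
\begin{gather*}
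G=(J_\eps\nabla w)\circ X,\qquad c\circ X=\C(a,G),\qquad\Sigma\circ X=\E(a,G),\\
\omega=\min\{1,R_1/\|\Sigma\|_{p'}\}.
\end{gather*}
Let $v$ solve \eqref{weak} with $v(0)=v_0$, where $v\otimes v$ is replaced by $w\otimes w/(1+\eps|w|^2)$ and
\[
\T=S(c,Dv)+y(c)\frac{Dv}{\sqrt{\eps^2+|Dv|^2}}+\omega J_\eps^*\Sigma .
\]
This is a monotone parabolic problem with given coefficients. It has a unique solution, which may itself be used as a test function \cite{Lions}. The resulting bounds depend on $\eps$ and $R_1$ but not on $w$. So for large $R_2$ the map $w\mapsto v$ sends $\mathcal D$ into itself. Its image is relatively compact in $L^2(Q)$ by the Aubin--Lions lemma.

The map is also continuous. If $w_n\to w$ in $\mathcal D$, then $J_\eps\nabla w_n\to J_\eps\nabla w$ boundedly in measure. Lemmas \ref{l:flow} and \ref{l:mem} give $c_n\to c$ in measure and $\Sigma_n\to\Sigma$ in $L^{p'}$. Test the difference of the equations with $v_n-v$. The terms $S(c_n,Dv_n)-S(c_n,Dv)$, and their analogues for the yield stress, have the right sign. All remaining differences of stresses tend to zero in $L^{p'}$. Hence $v_n\to v$ in $L^\infty(0,T;H)$.

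By Schauder's theorem there is a fixed point $v=w$. For it,
\[
\int_\Omega\frac{v\otimes v:\nabla v}{1+\eps|v|^2}=\frac1{2\eps}\int_\Omega\dv\big(v\log(1+\eps|v|^2)\big)=0,
\]
so \eqref{energy} holds with equality. By (E1),
\begin{equation}\label{passive}
\int_0^t\!\int_\Omega J_\eps^*\Sigma:\nabla v=\int_\Omega\int_0^t\E(a,G):G\,ds\,da\ge-\|\kappa\|_1 .
\end{equation}
Now (S1), Korn's inequality and Gronwall's lemma bound $v$ in $L^\infty(0,T;H)\cap L^p(0,T;V)$, and $\alpha_0v$ in $L^2((0,T)\times\partial\Omega)$, independently of $\eps$ and $R_1$. By (E2) the same is true of $\|\Sigma\|_{p'}$. Choosing $R_1$ large, we get $\omega=1$.

\smallskip
\emph{Step 2. Passage to the limit.}
Let $v_k$ be either these approximate solutions with $\eps_k\to0$, or exact solutions with convergent data and $\eps_k=0$. The bounds just stated hold in both cases, by \eqref{energy} and \eqref{passive}. Along a subsequence, $v_k(t)\weak v(t)$ in $H$ for every $t$.

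The sequence is bounded in $L^{p(d+2)/d}(Q)$, and $p(d+2)/d>2$. By the Aubin--Lions lemma, $v_k\to v$ in $L^{2\sigma}(Q)$ for some $\sigma>1$, so the convective terms converge to $v\otimes v$ in $L^\sigma$. On a ball we can write $f_k=\dv\nabla\Delta^{-1}f_k$, with $\nabla\Delta^{-1}f_k$ convergent in $L^{p'}$. Hence $(v_k,\T_k)$ is admissible.

Proposition \ref{p:comp}, with $\C_k=\C$, gives $\nabla v_k\to\nabla v$ in $L^s$ for $s<p$. Therefore $G_k\to G=\nabla v\circ X$ in $L^1(Q)$. By Lemmas \ref{l:mem}(a) and \ref{l:flow}(a), $c_k$ and $\Sigma_k$ converge in measure to the functions $c$ and $\Sigma$ of \eqref{law}. A weak$^*$ limit $\Xi$ of $\Xi_k$ satisfies $|\Xi|\le1$ and $\Xi:Dv=|Dv|$. Thus $\T_k\weak\T$ in $L^{p'}$, with $\T$ as in \eqref{law}, and \eqref{weak} follows.

It remains to prove \eqref{energy}. The kinetic energy and the boundary term are weakly lower semicontinuous, and the work of the force and of the yield stress converges. Fatou's lemma on $Q$ applies to $S(c_k,Dv_k):Dv_k\ge-K$. Finally, $\int_0^t\E(a,G_k):G_k\,ds$ is bounded below by $-\kappa(a)$ and converges in measure to $\int_0^t\E(a,G):G\,ds$. So Fatou's lemma on $\Omega$ applies to it. \qed

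\subsection{Proof of Theorem \ref{t:pol}}
Here $y=0$, $\E=0$ and $c=\tilde\psi$. By (P), for $\psi\ge0$,
\[
0\le g\le K^2\ell\le C\|\psi\|_Y .
\]
Let $\phi_*$ be at least $K^2$ and at least the supremum of all initial data for $\phi$.

\smallskip
\emph{Step 1. Approximate solutions.}
We repeat the fixed point argument for pairs $(w,\chi)$ with $w\in\mathcal D$ and $0\le\chi\le\phi_*$. Define
\[
\psi\circ X=\Psi[\psi_0(a),\chi\circ X,w\circ X,(J_\eps Dw)\circ X].
\]
Compute $\tilde\psi$ and $\ell$ from $\psi$, and compute $g$ with the rate $\beta(r,w,J_\eps Dw)$. Let $v$ be as before; this uses only (S1). Let $\phi$ solve the linear Neumann problem
\[
\partial_t\phi+\dv(w\phi)-A_0\Delta\phi=\frac{g-\ell\phi}{1+\eps\ell},\qquad\phi(0)=\phi_0 .
\]
Smoothing $w$ and using the maximum principle, we get a solution in $L^2(0,T;H^1)$ with $0\le\phi\le\phi_*$. It is unique among bounded solutions in this space, since these are admissible test functions and $\int\phi\,w\cdot\nabla\phi=0$.

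The map $(w,\chi)\mapsto(v,\phi)$ is compact in $L^2(Q)$ by the Aubin--Lions lemma. By Lemmas \ref{l:flow} and \ref{l:kin}(a), $\psi\in L^1(Q;Y)$ depends continuously on $(w,\chi)$. Continuity of $v$ follows as before, and that of $\phi$ from compactness and uniqueness. So there is a fixed point, and it satisfies \eqref{energy}.

\smallskip
\emph{Step 2. Passage to the limit.}
Let $(v_k,\psi_k,\phi_k)$ be approximate solutions with $\eps_k\to0$, or exact solutions with convergent data. As before, a subsequence of $(v_k,\T_k)$ is admissible. We may also assume that $\psi_0^k(a)\to\psi_0(a)$ in $Y$ for a.e. $a$.

Since $\phi_k$ is bounded, lies in $L^2(0,T;H^1)$, and has time derivative in $L^2(0,T;(H^1)^*)+L^1(Q)$, we may test its equation with $(\phi_k-\phi_*)^+$ and with $\phi_k$. The first test gives $\phi_k\le\phi_*$. Lemma \ref{l:kin} then bounds $\ell_k$ and $g_k$ in $L^\infty(0,T;L^1)$, and the second test bounds $\phi_k$ in $L^2(0,T;H^1)$. So along a subsequence $\phi_k\to\phi$ in $L^2(Q)$. By Lemma \ref{l:flow} we may assume that
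\[
(\phi_k\circ X_k,\,v_k\circ X_k)\to(\phi\circ X,\,v\circ X)\quad\text{a.e. in }Q .
\]
We \emph{define} $\psi$ by \eqref{lagr}, and claim that $Dv_k\to Dv$ in measure.

In case (ii), set
\[
\C_k(a,G')=\int\alpha\,\Psi[\psi_0^k(a),\phi_k\circ X_k,v_k\circ X_k,\sym G']\,dr,
\]
and define $\C$ in the same way from the limits. By Lemma \ref{l:kin}(b), these are memory functionals with the common constant $C\sup_k\|\psi_0^k(a)\|_Y$. By Lemma \ref{l:kin}(a), $\C_k(a,G)\to\C(a,G)$ a.e. So Proposition \ref{p:comp} proves the claim.

In case (i), Lemmas \ref{l:kin}(a) and \ref{l:flow}(a) give $c_k\to c$ in measure directly. Hence $S(c_k,Dv)\to S(c,Dv)$ in $L^{p'}$. Put
\[
I_k=(S(c_k,Dv_k)-S(c_k,Dv)):(Dv_k-Dv)\ge0 .
\]
Apply Lemma \ref{l:divcurl} with $\T^*=S(c,Dv)$ and
\[
h_k=\min\{1,I_k\}-|S(c_k,Dv)-S(c,Dv)|\,|Dv_k-Dv| .
\]
We find that $I_k\to0$ in measure. Along a subsequence, $I_k\to0$ and $c_k\to c$ a.e. At such a point $Dv_k$ is bounded by coercivity, and each of its limit points equals $Dv$ by continuity and strict monotonicity. The claim follows.

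By Korn's inequality, $\nabla v_k\to\nabla v$ in $L^s$ for $s<p$. Lemmas \ref{l:flow} and \ref{l:kin} and Vitali's theorem give $\psi_k\to\psi$ in $L^1(Q;Y)$. Hence $\ell_k\to\ell$ and $g_k\to g$ in $L^1(Q)$, and $\T_k\weak S(\tilde\psi,Dv)$. We pass to the limit in \eqref{phi}, and in \eqref{weak} and \eqref{energy} as in the previous proof. \qed

\section{A remark on viscosities which are not Lipschitz}\label{s:ex}

If $\beta$ depends on the shear rate, (S1) alone does not prevent oscillations from appearing out of fixed initial data. In the example below, chains break above a critical shear rate, and the viscosity drops as their number grows.

\begin{proposition}
Let $d=p=2$, let $\Omega$ be the unit disc, and let $\frac12\le\gamma<1$. There are a viscosity $\nu\in C^{0,\gamma}(\R;[\frac12,1])$ and a Lipschitz rate $\beta=\beta(|\xi|)$, with \textup{(P)} satisfied, for which the following holds. For $S(c,\xi)=\nu(c)\xi$ and small $T$, there are solutions of \eqref{NS}--\eqref{phi} with the same initial data and with $f_k-f\to0$ uniformly, whose weak limit is not a solution.
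\end{proposition}

\begin{proof}
Take $r_0=\theta=0$, $\alpha=1$, $\tau=r/(1+r)$ and $\phi\equiv0$. Let $\psi_0\ge0$ be independent of $x$, with $\int\psi_0\,dr=1$. Define
\[
\frac1{\nu(c)}=1+\min\{1,(c-1)^+\}^\gamma,\qquad\beta=\min\{1,(|\xi|-1)^+\}.
\]
Integrating \eqref{psi} in $r$ shows that, along trajectories,
\begin{equation}\label{number}\partial_t\tilde\psi=\beta\,\tilde\psi .
\end{equation}
Let $N$ be the solution of $\dot N=(N-1)^\gamma N$ with $N(0)=1$ and $N>1$ for $t>0$. Choose $T$ with $N(T)\le2$. Since $\gamma\ge\frac12$, the function $h=(N-1)^\gamma$ belongs to $C^1([0,T])$.

Put $\varrho=|x|$, $A=\{\frac14<\varrho<\frac12\}$ and $A_k=A\cap\{\sin k\varrho>0\}$. Define
\[
s_k=1_A+h(t)1_{A_k},\qquad v_k=-\sqrt2\,x^\perp\int_\varrho^1s_k(t,\varrho')\frac{d\varrho'}{\varrho'} .
\]
The field $v_k$ is Lipschitz and solenoidal, and vanishes near $\partial\Omega$. Its trajectories are circles, and $\dv(v_k\otimes v_k)$ is a gradient. Moreover $Dv_k=s_kM$, where
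\[
M=\frac{x^\perp\otimes x+x\otimes x^\perp}{\sqrt2\,\varrho^2},\qquad|M|=1 .
\]
Hence $\beta=h1_{A_k}$. Define $\psi_k$ by \eqref{lagr}. By \eqref{number}, $\tilde\psi_k=N$ on $A_k$ and $\tilde\psi_k=1$ elsewhere. Therefore $\nu(\tilde\psi_k)Dv_k=1_AM$ for every $k$. So $(v_k,\psi_k,0)$ is a solution with the force
\[
f_k=\partial_tv_k-\dv(1_AM).
\]
Its initial data do not depend on $k$, because $h(0)=0$.

Since $1_{A_k}\weak\frac121_A$, both $v_k$ and $\partial_tv_k$ converge uniformly. On $A$, the limits satisfy $|Dv|=1+h/2$ and $\tilde\psi=(1+N)/2$. For $t>0$ it follows that
\[
\partial_t\tilde\psi=\frac h2\,N>\frac h2\cdot\frac{1+N}2=\beta(|Dv|)\,\tilde\psi ,
\]
so the limit violates \eqref{number}.
\end{proof}

\end{document}
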